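\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}

\newcommand{\su}{{}^2\!A_2}
\newcommand{\suz}{{}^2\!B_2}
\newcommand{\ree}{{}^2G_2}
\newcommand{\F}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\pair}[2]{\left( #1 , #2 \right)}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Gad}{G_{\mathrm{ad}}}
\newcommand{\ww}{\curlywedge}

\title{A Uniform Treatment of the Projective Models of the Deligne-Lusztig
Curves of Types $\su$, $\suz$ and $\ree$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Kane gave equations for the Deligne-Lusztig curves of types $\su$, $\suz$ and
$\ree$, found forms cutting out their $\F_q$-points, $\F_{q^d}$-points and
$\F_{q^{d+1}}$-points ($d$ being the Coxeter number), and proved a relation
among these forms. We prove these results by one argument for all three types
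and all $q$. The relation is the expansion of a $2\times2$ determinant, and the
zeros of the forms are located by following a path in a generalized polygon.
\end{abstract}

\section{Introduction}

The twisted groups $\su$, $\suz$ and $\ree$ act on the Hermitian, Suzuki and Ree
curves, which are their one-dimensional Deligne-Lusztig varieties
(\cite{DL,Lusz}). These curves are a source of codes (\cite{Hansen}) and of
Galois covers of $\PP^1$ (\cite{Gross}). In \cite{Kane}, Kane embedded them in
$\PP^2$, $\PP^4$ and $\PP^{13}$, determined their equations and degrees, and
wrote down the covers in terms of three invariant forms $P_1,P_d,P_{d+1}$. We
collect his results in Theorem \ref{main} below.

Kane treats the three types separately, and asks whether they can be handled
together. In each type he finds the divisors of his forms by comparing their
degrees with the sizes of the orbits on the curve, which he takes from Lusztig
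and Gross. He then verifies the relation on two of these orbits. Later work is
also case by case, and is done in coordinates. Eid and Duursma \cite{ED} derive
smooth models from the function fields. Generators for the fields of invariants
are computed by Gatti, Ghiandoni and Korchm\'aros \cite{GGK} for the Hermitian
curve, and by Timpanella \cite{Tim} for the Suzuki and Ree curves with $q>3$.

In this paper the three curves are treated at once. If $\omega$ is the
coordinate vector of a point and $\Phi$ is Frobenius, then $P_1$ is the scalar
that appears when one factors the exterior product of $\omega$ and $\Phi\omega$.
Pairing this product with its own Frobenius image gives a $2\times2$
determinant, whose expansion is the relation. The orbit structure of the curve
and its numbers of points over extension fields are not used; the counts come
out as consequences. The argument covers $q=2$ and $q=3$, which several proofs in
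\cite{Kane} exclude. It also determines the root of unity that \cite{Kane}
leaves open in the proof of the Hermitian relation.

The models, the map $F$ and the forms $f_j$ below are Kane's. So are the
expansion at an $\F_q$-point in Section \ref{relsec} and the use of $dF=0$ to find
tangent lines. The Pl\"ucker coordinates of the line through a point and its
Frobenius image are central in \cite{ED}, where the idea is credited to Tits. Our
determinant identity is a Frobenius-twisted relative of the identity for
generalized minors of Fomin and Zelevinsky \cite[Theorem 1.17]{FZ}. For the Ree
curve, a coordinate version of our formula $f_0=P_1^N$ is computed in \cite{Tim}.
Deducing smoothness from the Lang map goes back to \cite{DL}.

In Section 2, we recall the standard facts that we need and state the theorem. In
Section 3, we prove it, regarding forms as sections of line bundles on the curve,
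as is in effect done in \cite{Kane}. In Section 4, we compare our formulas with
Kane's in each type, and settle the additional question of when these sections
extend to polynomials on the ambient space.

\section{Preliminaries}

Sections 2.1 and 2.2 review standard material on the groups
(\cite{StLect,StEnd}) and their representations (\cite{Jan,SV}). Section 2.3
interprets a pairing in terms of the building, and Section 2.4 states the results.

\subsection{Basic Facts about the Groups}

Let $G$ be the simply connected Chevalley group of type $A_2$, $B_2$ or $G_2$
over $k=\overline{\F}_p$, and let $c=1,2$ or $3$ respectively. Let $q_0=p^m$. We
require $m\geq1$ if $c=1$, and $p=c$, $m\geq0$ otherwise. Put
$$
q=cq_0^2,\quad t=cq_0,\quad e=q^{d/2},\quad \tau=q+1-t,\quad b=e(q-1),\quad
N=\frac{e+1}{\tau},
$$
where $d$ is the Coxeter number. Explicitly:
$$
\begin{array}{c|cccc}
 & d & e & \tau & N\\ \hline
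A_2 & 3 & q_0^3 & q-q_0+1 & q_0+1\\
B_2 & 4 & q^2 & q-2q_0+1 & q+2q_0+1\\
G_2 & 6 & q^3 & q-3q_0+1 & (q+1)(q+3q_0+1).
\end{array}
$$

Fix a pinning of $G$, with Borel subgroup $B$, simple roots $\alpha_1$ (short)
and $\alpha_2$, and fundamental weights $\lambda_1,\lambda_2$. Then
$\alpha_2=2\lambda_2-c\lambda_1$. Let $Q_i\supset B$ be the maximal parabolic of
which $\lambda_i$ is a character. Thus $Q_1=B\cup BsB$, where $s$ is the
reflection in $\alpha_2$. The endomorphism $\sigma$ defining the twisted group
is given on root subgroups by
$$
x_{\pm\alpha_2}(a)\mapsto x_{\pm\alpha_1}(a^{q_0}),\qquad
x_{\pm\alpha_1}(a)\mapsto x_{\pm\alpha_2}(a^{t}).
$$
It is bijective on points, and $\sigma^2$ is the $\F_q$-Frobenius. It preserves
$B$ and exchanges $Q_1$ with $Q_2$. We have $\lambda_1\circ\sigma=q_0\lambda_2$
and $\lambda_2\circ\sigma=t\lambda_1$. By the Lang-Steinberg theorem, the map
$$
G\rightarrow G,\qquad g\mapsto h=g^{-1}\sigma(g)
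$$
is surjective and \'etale. In particular, changing $\sigma$ by an inner
automorphism only replaces it by a conjugate. Throughout the paper $h$ stands
for $g^{-1}\sigma(g)$. The completed \emph{Deligne-Lusztig curve} is
$$
C=\{gB\in G/B : h\in Q_1\}.
$$

The points of $G/B$ fixed by $\sigma$ form one $G^\sigma$-orbit of size $e+1$.
We have $|B^\sigma|=b$, and a twisted Coxeter torus $T$ has $|T^\sigma|=\tau$.
The group $\Gad^\sigma$ of fixed points in the adjoint group has the same order
$b(e+1)$ as $G^\sigma$, and it acts faithfully on this orbit. It is
$\mathrm{PGU}_3(q_0)$ in type $A_2$, and it is $G^\sigma$ otherwise.

Let $\dot s=x_{\alpha_2}(1)x_{-\alpha_2}(-1)x_{\alpha_2}(1)$, which represents
$s$. Then $\dot w_0=\dot s\,\sigma(\dot s)\cdots\sigma^{d-1}(\dot s)$ represents
the longest element $w_0$ of the Weyl group.

\subsection{The Representations $V$ and $W$}

Let $V$ be the irreducible representation of highest weight $\lambda_1$. It is
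the standard representation of $\mathrm{SL}_3$ or of $\mathrm{Sp}_4$, or the
space of imaginary octonions, and it has dimension $n=3,4,7$. Choose a basis
$v_1,\ldots,v_n$ of weight vectors over $\F_p$, in decreasing order of weight.
The only $B$-stable plane in $V$ is $M=\langle v_1,v_2\rangle$. In type $G_2$ the
cross product $v_i*v_j$ with $i\neq j$ is nonzero whenever the sum of the two
weights is a weight of $V$.

Let $\mu$ be the map on $\Lambda^2V$ given by zero, by the symplectic form, or by
the cross product respectively, and let $W=\ker\mu$. This is the Weyl module of
highest weight $\lambda_2$. It has dimension $3,5,14$ and is generated by
$\omega_0=v_1\wedge v_2$. The orbits $Z=G[v_1]\subset\PP(V)$ and
$Y=G[\omega_0]\subset\PP(W)$ are isomorphic to $G/Q_1$ and $G/Q_2$, and have
dimension $d-1$. The flag variety $G/B$ is the subvariety of $Z\times Y$ where
$v\wedge\omega=0$, and its fiber over $[\omega_0]$ is the line $\PP(M)$. We write
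$\hat Y=G\omega_0$ for the cone over $Y$ without its vertex, and $\Phi$ for the
$q$-th power map on coordinates. Thus $\Phi(g\omega)=\sigma^2(g)\Phi\omega$.

The twist of $V$ by $\sigma$ is irreducible of highest weight $q_0\lambda_2$, so
it is a Frobenius twist of the simple quotient of $W$. Hence there is a unique
$q_0$-semilinear map $F:W\rightarrow V$ with
$$
F(g\omega)=\sigma(g)F\omega,\qquad F\omega_0=v_1.
$$
By uniqueness this is, up to a scalar, the map that \cite{Kane} builds by hand.
It commutes with $\Phi$.

We define a pairing on $W$ by
$$
\pair{\omega}{\omega'}=\omega\wedge F\Phi\omega'\in\Lambda^3V=k
\quad (A_2),\qquad
\pair{\omega}{\omega'}=\langle\omega,\Phi^{d/2}\omega'\rangle\quad (B_2,\ G_2),
$$
where $\langle-,-\rangle$ is induced by the invariant bilinear form on $V$. In
every case the pairing is linear in $\omega$, is $e$-semilinear in $\omega'$, and
satisfies
\begin{equation}\label{inv}
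\pair{\sigma^d(g)\omega}{g\omega'}=\pair{\omega}{\omega'},\qquad
\pair{\Phi\omega}{\Phi\omega'}=\pair{\omega}{\omega'}^q.
\end{equation}
The linear form $\pair{-}{\omega_0}$ is a nonzero multiple of the lowest weight
coordinate. We scale the pairing by an element of $\F_p^*$ so that
$\pair{\dot w_0^{-1}\omega_0}{\omega_0}=1$. The proper submodule $\ker F$ does
not contain the lowest weight of $W$, so by (\ref{inv}) it pairs to zero with
all of $\hat Y$.

\subsection{The Generalized Polygon}

The building of $G$ is the bipartite graph whose vertices are the points of $Y$
and $Z$, and whose edges are the points of $G/B$. It is a generalized $d$-gon:
it has diameter $d$, and its shortest cycles have length $2d$ (\cite{VM}). In
particular, two vertices at distance less than $d$ are joined by a unique
shortest path. The map $\sigma$ acts on this graph as an automorphism exchanging
$Y$ and $Z$, with $\sigma[\omega]=[F\omega]$ and $\sigma^2[\omega]=[\Phi\omega]$.

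\begin{lem}\label{opp}
For $\omega,\omega'\in\hat Y$, we have $\pair{\omega}{\omega'}\neq0$ if and only
if $\dist([\omega],\sigma^d[\omega'])=d$. Such pairs form one dense orbit in
$Y\times Y$ for the action $(y,y')\mapsto(\sigma^d(g)y,gy')$.
\end{lem}
\begin{proof}
The action preserves both conditions. Using it, we may assume that
$\omega'=\omega_0$. Using the Bruhat decomposition, we may then assume that
$\omega$ is a Weyl translate of $\omega_0$, so that both vertices lie on the
standard $2d$-cycle. Now each condition says that $[\omega]=\dot w_0[\omega_0]$.
\end{proof}

\subsection{Notation and Statement of Results}

An $\F_{q^l}$-point is a point whose field of definition is exactly $\F_{q^l}$.
Once $C$ is embedded in $Y$, we write $\hat C\subset\hat Y$ for the cone over
it. A \emph{form} of degree $l$ on $C$ is a section of $\OO_C(l)$, that is, a
regular function on $\hat C$ which is homogeneous of degree $l$. Let
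$$
f_j(\omega)=\pair{\omega}{\Phi^j\omega}\qquad (j\geq0).
$$
This is a $G^\sigma$-invariant polynomial of degree $1+eq^j$.

\begin{thm}\label{main}
In each of the three types, and for every $q$, the following hold.
\begin{enumerate}
\item The map $gB\mapsto[g\omega_0]$ is an isomorphism from $C$ onto the
subscheme of $\PP(W)$ defined by the Pl\"ucker relations and
$F\omega\wedge\omega=0$. This is a smooth irreducible curve of degree
$N=\frac{|G^\sigma|}{|B^\sigma||T^\sigma|}$.
\item For each $\F_q$-point $[\omega']$ of $C$, the hyperplane
$\pair{-}{\omega'}=0$ meets $C$ only at that point, and so with multiplicity $N$.
\item There are $G^\sigma$-invariant forms $P_1,P_d,P_{d+1}$, of degrees
$\tau,b,b\tau$, such that the divisor of $P_l$ is the sum of the
$\F_{q^l}$-points of $C$, and
$$
f_0=P_1^N,\qquad f_1=f_0P_d,\qquad f_2=f_0P_d^{\,t}P_{d+1}.
$$
\item These forms satisfy
$$
P_{d+1}=P_d^{\,\tau}-P_1^{\,b},
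$$
and $(P_1^b:P_d^\tau):C\rightarrow\PP^1$ is the quotient map by $\Gad^\sigma$.
\item The three forms are restrictions of homogeneous polynomials on $W$, with
the sole exception of $P_1$ for $\ree$ with $q=3$.
\end{enumerate}
\end{thm}

\section{The Curve Associated to $G$}

\subsection{The Embedding}

\begin{lem}\label{pluck}
The Pl\"ucker relations define $Y$ as a subscheme of $\PP(W)$.
\end{lem}
\begin{proof}
Let $Y'\supset Y$ be the scheme that they define. The support of the ideal of $Y$
in $Y'$ is closed and $G$-stable. If it is not empty, it contains a $B$-fixed
point, which can only be $[\omega_0]$. As $Y$ is smooth of dimension $d-1$, it is
therefore enough to show that the tangent space at $\omega_0$ to the cone over
$Y'$ has dimension at most $d$.

This tangent space is the kernel of $\mu$ on $M\wedge V$, and $M\wedge V$ has
dimension $3,5,11$. The rank of $\mu$ on it is at least $0,1,5$ respectively. In
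the last case this is because $v_1*v_4$, $v_1*v_5$, $v_1*v_6$, $v_1*v_7$ and
$v_2*v_7$ are nonzero multiples of $v_1,\ldots,v_5$.
\end{proof}

Let $X\subset Y$ be the subscheme defined by $F\omega\wedge\omega=0$. For
$\omega=g\omega_0$ we have $F\omega\wedge\omega=g(hv_1\wedge\omega_0)$. So the
inverse image of $X$ in $G$ is the inverse image of the line $\PP(M)\subset Z$
under $g\mapsto h[v_1]$. This map is smooth, since the Lang map is \'etale.
Since $G\rightarrow Y$ is smooth and surjective, $X$ is smooth and has pure
codimension $d-2$ in $Y$. It is thus a smooth curve.

A point $gB$ lies on $C$ exactly when $g[v_1]=\sigma(g)[v_1]=[Fg\omega_0]$. Hence
$gB\mapsto[g\omega_0]$ and $[\omega]\mapsto([F\omega],[\omega])$ are inverse
isomorphisms between $C$ and $X$. From now on we identify the two.

A point $[\omega]\in C$ determines a walk $x_i=\sigma^i[\omega]$ in the polygon,
whose first edge $\{x_0,x_1\}$ is the flag $gB$. This edge is fixed by $\sigma$
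if and only if $x_2=x_0$. So the $\F_q$-points of $C$ are the $e+1$ flags fixed
by $\sigma$. For any other point the walk never backtracks, and so cannot close
up in fewer than $2d$ steps. Thus \emph{$C$ has no $\F_{q^l}$-points with
$1<l<d$}.

To prove part 2, we may translate by $G^\sigma$ and take $\omega'=\omega_0$. Let
$gB\in C$, with $g\in BwB$. Then $\sigma(g)$ lies in $B\sigma(w)B$, and it also
lies in $gQ_1\subset BwB\cup BwsB$. As $\sigma$ preserves lengths, this forces
$\sigma(w)=w$. As $\sigma$ exchanges the two simple reflections, $w$ is $1$ or
$w_0$. If $w=1$, our point is $[\omega_0]$, which is on the hyperplane. If
$w=w_0$, then $\pair{g\omega_0}{\omega_0}\neq0$.

Every component of $C$ meets this hyperplane, and so passes through
$[\omega_0]$. Being smooth, $C$ is therefore irreducible. Only the degree remains
to be found in parts 1 and 2.

\subsection{The Divisor of $\F_q$-Points}

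We write $\ww$ for the exterior product in $\Lambda^2W$, to distinguish it from
that of $V$. Let $E=W\cap(v_1\wedge V)$. By Lemma \ref{pluck}, $\PP(E)$ is the
curve $Q_1[\omega_0]$ of all points of $Y$ adjacent to $[v_1]$. So $E$ is
two-dimensional, with basis $\dot s^{-1}\omega_0,\omega_0$, and it is the standard
representation of the subgroup $\mathrm{SL}_2\subset Q_1$ belonging to
$\alpha_2$. The group $Q_1$ acts on
$$
\eta=\dot s^{-1}\omega_0\ww\omega_0
$$
by the character $2\lambda_2-\alpha_2=c\lambda_1$. Consequently
$\sigma(u)\eta=\lambda_2(u)^t\eta$ for $u\in Q_2$, and the formula
$$
\theta(g\omega_0)=\sigma(g)\eta
$$
defines a regular map $\theta:\hat Y\rightarrow\Lambda^2W\setminus\{0\}$. It is
homogeneous of degree $t$, it commutes with $\Phi$, and
$\theta(g\omega)=\sigma(g)\theta(\omega)$.

Every $\omega\in\hat C$ can be written as $g\omega_0$ with $h\in Q_1$. Then
$\sigma(h)\in Q_2$, and
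\begin{equation}\label{frame}
F\omega=\sigma(g)v_1,\quad \omega=\sigma(g)h^{-1}\omega_0,\quad
\Phi\omega=\sigma(g)\sigma(h)\omega_0=\lambda_1(h)^t\sigma(g)\omega_0.
\end{equation}
So $\omega$ and $\Phi\omega$ both lie in the plane
$\sigma(g)E=W\cap(F\omega\wedge V)$. We may therefore define a
$G^\sigma$-invariant form $P_1$ of degree $q+1-t=\tau$ by
\begin{equation}\label{P1}
\omega\ww\Phi\omega=P_1(\omega)\,\theta(\omega).
\end{equation}
It vanishes exactly where $[\Phi\omega]=[\omega]$, that is, at the $\F_q$-points.

Define $\beta$ on $Q_1$ by $h^{-1}\omega_0\ww\omega_0=\beta(h)\eta$. By
(\ref{frame}),
\begin{equation}\label{P1h}
P_1(g\omega_0)=\lambda_1(h)^t\beta(h).
\end{equation}
The function $\beta$ is the pullback of a nonzero linear form under the smooth
orbit map $Q_1\rightarrow E\setminus\{0\}$, $h\mapsto h^{-1}\omega_0$, so it
vanishes to first order. Since $g\mapsto h$ is \'etale, the pullback of $P_1$ to
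$\{g:h\in Q_1\}$ vanishes to first order, and hence so does $P_1$. Counting
zeros gives $\tau\deg C=e+1$, or $\deg C=N$. This completes parts 1 and 2.

\subsection{The Relation}\label{relsec}

Extend the pairing to $\Lambda^2W$ by taking $2\times2$ determinants. On
$\hat Y\times\hat Y$, the functions $\pair{\theta(\omega)}{\theta(\omega')}$ and
$\pair{\omega}{\omega'}^t$ both have bidegree $(t,te)$, and both are invariant
under the action in Lemma \ref{opp}. That action has a dense orbit in
$Y\times Y$, so for some constant $\kappa$,
$$
\pair{\theta(\omega)}{\theta(\omega')}=\kappa\pair{\omega}{\omega'}^t.
$$
Now let $\omega\in\hat C$, and pair Equation (\ref{P1}) with its image under
$\Phi^j$. We get
$$
\begin{vmatrix}
\pair{\omega}{\Phi^j\omega} & \pair{\omega}{\Phi^{j+1}\omega}\\
\pair{\Phi\omega}{\Phi^j\omega} & \pair{\Phi\omega}{\Phi^{j+1}\omega}
\end{vmatrix}
=\kappa P_1^{1+eq^j}f_j^{\,t}.
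$$
Note that $\pair{\Phi\omega}{\omega}=0$ by Lemma \ref{opp}, because
$\dist(x_2,x_d)<d$. By (\ref{inv}), the cases $j=0$ and $j=1$ therefore read
\begin{align}
f_0^{q+1}&=\kappa P_1^{1+e}f_0^{\,t},\label{j0}\\
f_1^{q+1}-f_2f_0^q&=\kappa P_1^{1+eq}f_1^{\,t}.\label{j1}
\end{align}

To fix the constants, choose $g$ with $h=\dot s$, and let $\omega=g\omega_0$.
Then $P_1(\omega)=1$ by (\ref{P1h}). Also $\sigma^d(g)=g\dot w_0$, so
$f_0(\omega)=\pair{\dot w_0^{-1}\omega_0}{\omega_0}=1$. Thus $\kappa=1$, and
(\ref{j0}) gives $f_0^\tau=P_1^{N\tau}$. The rational function $f_0/P_1^N$ on the
irreducible curve $C$ is then constant, and it is $1$ at our point. Hence
$$
f_0=P_1^N.
$$

Let $P_d=f_1/f_0$. This is regular away from the $\F_q$-points. Near an
$\F_q$-point $[\omega']$, take $\Phi\omega'=\omega'$ and lift $C$ to
$\omega(z)=\omega'+O(z)$, where $z$ is a local parameter. Then
$$
f_1(\omega(z))=\pair{\omega(z)}{\omega'}+O(z^{eq}).
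$$
The first term has order $N$ by part 2, and $N\leq e+1<eq$. So $f_1$ and $f_0$
both have order $N$. This shows that $P_d$ is a form of degree $eq-e=b$, and that
it has no zero in common with $P_1$.

Since $P_1^{1+eq}=P_1^bf_0^\tau$, dividing (\ref{j1}) by $f_0^{q+1}$ gives
$$
f_2/f_0=P_d^{\,t}\left(P_d^{\,\tau}-P_1^{\,b}\right).
$$
So the form $P_{d+1}=P_d^\tau-P_1^b$ satisfies $f_2=f_0P_d^tP_{d+1}$, and we have
all the identities in parts 3 and 4.

The map $(P_1^b:P_d^\tau)$ has degree $b\tau N=|\Gad^\sigma|$, and $\Gad^\sigma$
acts faithfully on $C$. To see that it is the quotient map, we need only check
that it is invariant. We have
$$
1-\frac{P_1^b}{P_d^\tau}=\frac{f_2f_0^q}{f_1^{q+1}}
=\frac{\pair{\omega}{\Phi^2\omega}\pair{\Phi\omega}{\Phi\omega}}
{\pair{\omega}{\Phi\omega}\pair{\Phi\omega}{\Phi^2\omega}}.
$$
If $g\in G$ lifts an element of $\Gad^\sigma$, then $h$ is central. So $g$
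commutes with $\Phi$ and preserves the pairing up to scalars, and these scalars
cancel in the cross-ratio. This proves part 4.

\subsection{The Remaining Divisors}

The zeros of $P_d$ and $P_{d+1}$ are both given by the following lemma.

\begin{lem}\label{close}
Let $[\omega]\in C$ be a point that is not an $\F_q$-point. Let $j\geq1$, and
suppose that $f_{j-1}(\omega)\neq0$. Then $f_j(\omega)=0$ if and only if
$\Phi^{d+j-1}$ fixes $[\omega]$, and in that case the zero is simple.
\end{lem}
\begin{proof}
Let $l=d+2j$. By Lemma \ref{opp}, we are given that $\dist(x_0,x_{l-2})=d$, and
we must show that $\dist(x_0,x_l)<d$ if and only if $x_{l+d-2}=x_0$. The ``if''
direction is clear.

Conversely, suppose that $\dist(x_0,x_l)<d$. This distance has the parity of $d$
and is at least $d-2$, so it equals $d-2$. Let $y_0=x_l,y_1,\ldots,y_{d-2}=x_0$ be
a shortest path. Since $\dist(x_1,x_{l-1})=d$, we have $\dist(x_1,x_l)\geq d-1$.
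So
$$
(y_0,y_1,\ldots,y_{d-2},x_1)\qquad\textrm{and}\qquad
(x_l,\sigma y_0,\ldots,\sigma y_{d-2})
$$
are both shortest paths from $x_l$ to $x_1$. Their length is less than $d$, so
they coincide. Hence $y_{i+1}=\sigma y_i$ for $0\leq i<d-2$, and
$x_0=\sigma^{d-2}x_l=x_{l+d-2}$.

For the multiplicity, lift $C$ locally to $\omega(z)=\omega+z\xi+O(z^2)$, where
$\xi$ is not a multiple of $\omega$. We claim that
\begin{equation}\label{tangent}
\xi\in a\omega+a'\Phi\omega+\ker F\qquad\textrm{with } a'\neq0.
\end{equation}
By (\ref{frame}), the vectors $\omega$ and $\Phi\omega$ form a basis of
$W\cap(F\omega\wedge V)$. If $q_0>1$, then $F$ has derivative zero, and
differentiating $F\omega\wedge\omega=0$ gives $F\omega\wedge\xi=0$. So $\xi$ lies
in this plane, which proves (\ref{tangent}).

If $q_0=1$, then $F$ is linear. Differentiating $F\omega\wedge\Phi\omega=0$ gives
$F\xi\wedge\Phi\omega=0$. The plane in $V$ represented by $\Phi\omega$ has basis
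$F\omega,F\Phi\omega$, as $x_1\neq x_3$. So $F\xi=aF\omega+a'F\Phi\omega$. If $a'$
were zero, we would have $F\xi\wedge\omega=0$, and differentiating
$F\omega\wedge\omega=0$ would again put $\xi$ in
$\langle\omega,\Phi\omega\rangle$. But $F$ is injective on that plane, so this
would give $\xi=a\omega$, a contradiction. This proves (\ref{tangent}) for all
$q_0$.

The pairing has derivative zero in its second argument, and it kills $\ker F$ in
its first. So if $f_j(\omega)=0$, the derivative of $f_j(\omega(z))$ at $z=0$ is
$$
\pair{\xi}{\Phi^j\omega}=af_j(\omega)+a'f_{j-1}(\omega)^q
=a'f_{j-1}(\omega)^q\neq0.\qedhere
$$
\end{proof}

Recall that $C$ has no $\F_{q^l}$-points with $1<l<d$. The form $P_d$ is nonzero
at the $\F_q$-points, and elsewhere it is a unit times $f_1$. By the case $j=1$
of the lemma, it vanishes exactly at the $\F_{q^d}$-points, and simply. The form
$P_{d+1}=P_d^\tau-P_1^b$ is nonzero at the zeros of $P_1$ and of $P_d$, and
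elsewhere it is a unit times $f_2$. By the case $j=2$, it vanishes exactly at the
$\F_{q^{d+1}}$-points, and simply. This proves part 3. In particular, we recover
the numbers $bN$ and $|G^\sigma|$ of such points.

\section{The Three Cases}

It remains to prove part 5, and to match Theorem \ref{main} with the statements
in \cite{Kane}. There the condition $F\omega\wedge\omega=0$ is expressed, in types
$B_2$ and $G_2$, by saying that $\omega$ and $F\omega\wedge V$ span a space of
dimension at most $n-1$. Since $F\omega$ is nowhere zero on $Y$, the spaces
$F\omega\wedge V$ form a subbundle of rank $n-1$, which is the kernel of
$F\omega\wedge-$. So the two conditions define the same subscheme. Note also
that rescaling the pairing by an element of $\F_q^*$ does not change $f_1/f_0$,
$f_2/f_0$ or $f_0^b$.

\subsection{The Curve Associated to $\su$}

Here $Y=\PP^2$, and $F\omega\wedge\omega=0$ is the Fermat curve of degree $q_0+1$
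in suitable coordinates. Every form on a plane curve is the restriction of a
polynomial. Our $f_0,f_1,f_2$ are Kane's $F_3,F_5,F_7$, and the relation is
$$
P_4-P_3^{q-q_0+1}+P_1^{q_0^3(q-1)}=0.
$$

\subsection{The Curve Associated to $\suz$}

Here the relation is
$$
P_5+P_4^{q-2q_0+1}+P_1^{q^2(q-1)}=0.
$$
The five equations of $C\subset\PP^4$ are the $4\times4$ Pfaffians of the
alternating $5\times5$ matrix $\omega+F\omega\wedge v_5\in\Lambda^2(V\oplus kv_5)$.
By \cite[Theorem 2.1]{BE}, when the submaximal Pfaffians of an alternating matrix
of odd size generate an ideal of height $3$ in a regular ring, the quotient is
Cohen-Macaulay. So our quotient ring has depth $2$ and equals
$\bigoplus_lH^0(C,\OO(l))$. Again every form is the restriction of a polynomial.

\subsection{The Curve Associated to $\ree$}

Kane's list of equations also includes $\langle\omega,\omega\rangle=0$, which
holds on all of $Y$. Our $f_0,f_1,f_2$ are his $F_3,F_4,F_5$, and the relation is
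$$
P_7-P_6^{q-3q_0+1}+P_1^{q^3(q-1)}=0.
$$
He has the opposite sign on the last term. Since $4\mid N$ and
$b\equiv2\pmod 4$, this amounts to using the $N$-th root $\sqrt{-1}\,P_1$ of
$f_0$.

We show that every form of degree $l\geq5q_0+3$ is the restriction of a
polynomial, by the method of \cite[Lemma 1.6]{GLP}. We use the following standard
facts about the five-dimensional variety $Y=G/Q_2$ (see \cite{BK}). Every section
of $\OO_Y(l)$ is the restriction of a polynomial, all line bundles $\OO_Y(l)$ have
$H^i=0$ for $0<i<5$, and the canonical bundle is $\OO_Y(-3)$. So it is enough to
show that $H^1(Y,I(l))=0$, where $I$ is the ideal of $C$ in $Y$.

By part 1, $I$ is generated by forms of degree $q_0+1$. Their Koszul complex
gives
$$
\cdots\rightarrow K_2\rightarrow K_1\rightarrow I(l)\rightarrow0,
$$
where $K_i$ is a sum of copies of $\OO_Y(l-i(q_0+1))$. Since $l-5(q_0+1)\geq-2$,
we have $H^i(K_i)=0$ for all $i\geq1$. The homology sheaves of the complex are
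supported on $C$, so they have no cohomology above degree $1$. Let $J_i$ be the
image of $K_{i+1}$ in $K_i$, with $J_0=I(l)$. It follows that, for $i\geq1$, if
$H^{i+1}(J_i)=0$ then $H^i(J_{i-1})=0$. Descending from $H^6(J_5)=0$, we get
$H^1(I(l))=0$.

The degrees $b$ and $b\tau$ are always at least $5q_0+3$, and so is
$\tau=3q_0^2-3q_0+1$ when $q_0\geq3$. When $q=3$, the form $P_1$ is a nonzero
$G^\sigma$-invariant of degree $1$. But both composition factors of $W^*$ restrict
to $V$ on $G^\sigma$, and $V$ remains irreducible for $G^\sigma$ (\cite{StRep}).
So no quotient of $W^*$ has a nonzero invariant, and $P_1$ is not the restriction
of a linear form. This completes the proof of Theorem \ref{main}.

\end{document}
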